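\documentclass[11pt,reqno]{amsart}
\usepackage{geometry}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{rk}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\kk}{\mathfrak k}
\newcommand{\p}{\mathfrak p}
\newcommand{\Dch}{\mathscr D^{\mathrm{ch}}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\hgt}{\operatorname{ht}}

\begin{document}

\title[Chiral differential operators and modular forms]{Chiral differential operators on Hermitian symmetric domains and modular forms}
\author{Claude}
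\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $G$ be a connected adjoint semisimple Lie group without compact factors whose symmetric space $D=G/K$ is Hermitian. Write $\g=\p^-\oplus\kk\oplus\p^+$ for its complexified Lie algebra, and realize $D$ as a bounded domain in $\p^+$. To a basis $x_1,\dots,x_n$ of $\p^+$ we attach Heisenberg generators $a^i_m,b^i_m$ $(m\in\mathbb Z)$ with
\[
[a^i_m,b^j_l]=\delta_{ij}\delta_{m,-l}.
\]
Their Fock space $\mathcal B=\C[a^i_{-m},b^i_{1-m}\mid m\geq 1]$ is a vertex algebra, and we regard the $b^i_0$ as the coordinates on $\p^+$. Let $\mathbb L(\kk)$ be the simple affine vertex algebra of $\kk$ at the critical level, and put
\begin{equation}\label{1.1}
W=\mathcal B\otimes\mathbb L(\kk),\qquad \Dch(D)=\mathcal O(D)\otimes_{\C[b_0]}W .
\end{equation}
If $D$ is a product of copies of the upper half plane $\mathbb H$, then $\mathbb L(\kk)=\C$ and $\Dch(D)$ is the algebra of chiral differential operators of Malikov, Schechtman and Vaintrob \cite{MSV}. For all other domains $\mathcal B$ has an anomaly, which the factor $\mathbb L(\kk)$ cancels (Remark \ref{rk2.3}). The group $G$ acts on $\Dch(D)$ by automorphisms. For a lattice $\Gamma\subset G$, let $\Dch(D,\Gamma)$ be the vertex algebra of $\Gamma$-invariant elements that are holomorphic at the cusps (see Section 2). Its character is $\sum_N\dim\Dch(D,\Gamma)_Nq^N$, where $N$ is the conformal weight.

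For $D=\mathbb H$ and a congruence subgroup $\Gamma$, Dai \cite{D1} proved that the character is
\begin{equation}\label{1.2}
\sum_{m\geq 0}\dim M_{2m}(\Gamma)B_m(q),\qquad
B_m(q)=\sum_{l\geq 0}q^{2l+m}\prod_{i=1}^l\frac1{1-q^i}\prod_{j=1}^{l+m}\frac1{1-q^j},
\end{equation}
by lifting every modular form with every possible leading term. The chiral de Rham complex on $\mathbb H$ was treated for congruence subgroups in \cite{D2} and \cite{DS}. Song and Xie \cite{SX} set up the equations for its global sections on compact Hermitian locally symmetric spaces, and solved them for curves. These computations are all in dimension one. In this work we obtain a character formula and an exact lifting criterion for every $D$ and every irreducible lattice.

Choose positive roots $\Phi^+=\Phi_c^+\cup\Phi_n^+$ for a Cartan subalgebra of $\kk$, where $\Phi_n^+$ is the set of roots of $\p^+$. Let $\rho=\rho_c+\rho_n$ be the corresponding half sums, and let $\mathsf W\supset\mathsf W_c$ be the Weyl groups. For the irreducible $K$-module $V_\lambda$ of highest weight $\lambda$, let
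\[
\Delta(\lambda)=U(\g)\otimes_{U(\kk\oplus\p^-)}V_\lambda .
\]
We write $J(\lambda)$ for its maximal proper submodule, $L(\lambda)$ for its irreducible quotient, and $\nabla(\lambda)\supset L(\lambda)$ for its dual in category $\mathcal O$. The weight $\lambda$ is a {\it reduction point} if $J(\lambda)\neq0$. We call it {\it exceptional} if $J(\lambda)\cong\Delta(\mu)$ for some irreducible $\Delta(\mu)$.

Let $\mathcal A(\Gamma)$ be the space of automorphic forms on $\Gamma\backslash G$. Then
\[
M_\lambda(\Gamma)=\Hom_{\g,K}(\Delta(\lambda),\mathcal A(\Gamma))
\]
is the space of holomorphic modular forms with values in $V_\lambda^*$. Let $M^\nabla_\lambda(\Gamma)$ consist of the homomorphisms that factor through the canonical map $\Delta(\lambda)\to\nabla(\lambda)$, and put $e_\lambda(\Gamma)=\dim M^\nabla_\lambda(\Gamma)$. For $D=\mathbb H$, the equality $e_0(\Gamma)=1$ says that $\Gamma$ has an analogue of the Eisenstein series $E_2$.

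We need two series which do not depend on $\Gamma$. Define $p_\nu(q)$ by
\[
\prod_{\alpha\in\pm\Phi^+}\prod_{m\geq1}(1-e^\alpha q^m)^{-1}=\sum_\nu p_\nu(q)e^\nu,
\]
and let $X_N$ be the graded dual of the $\g$-module $W_N$. Put
\begin{equation}\label{1.3}
B_\lambda(q)=\frac{\sum_{w\in\mathsf W_c}\operatorname{sgn}(w)\,p_{w(\lambda+\rho_c)-\rho_c}(q)}{\prod_{\alpha\in\Phi_c^+}(1-q^{\hgt\alpha})},\qquad
C_\lambda(q)=\sum_{N\geq0}\dim\Hom_\g(X_N,L(\lambda))\,q^N .
\end{equation}
Our first main result is the following.

\begin{theorem}\label{theorem1.1}
Let $\Gamma\subset G$ be a lattice which is irreducible or cocompact. The character of $\Dch(D,\Gamma)$ is
\[
\sum_\lambda\dim M_\lambda(\Gamma)\,C_\lambda(q)+\sum_{\lambda\ \mathrm{exceptional}}e_\lambda(\Gamma)\bigl(B_\lambda(q)-C_\lambda(q)\bigr).
\]
For exceptional $\lambda$, the number $e_\lambda(\Gamma)$ is at most the codimension of the cusp forms in $M_\lambda(\Gamma)$, and it is zero if $\Gamma$ is cocompact or $G$ is not simple.
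\end{theorem}

The second main result evaluates the series $C_\lambda$.

\begin{theorem}\label{theorem1.2}
The series $C_\lambda$ is multiplicative over the simple factors of $G$. Moreover:
\begin{enumerate}
\item If $\lambda$ is not a reduction point, then $C_\lambda=B_\lambda$.
\item If $L(\lambda)$ is finite dimensional, with highest weight $\eta$ relative to $\Phi^+$ (for instance $\lambda=\eta=0$), then
\[
C_\lambda(q)=\frac{\sum_{w\in\mathsf W}\operatorname{sgn}(w)\,p_{w(\eta+\rho)-\rho}(q)}{\prod_{\alpha\in\Phi^+}(1-q^{\hgt\alpha})}.
\]
\item Let $D$ be a complex ball of dimension $n$, or a domain of type IV of odd dimension $n$, such as the Siegel upper half space of degree two. Every reduction point has the infinitesimal character of a finite dimensional module $L(\lambda_0)$. If $\lambda_0,\dots,\lambda_n$ are the weights with this infinitesimal character, in Bruhat order, then
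\[
C_{\lambda_j}=\sum_{i=j}^n(-1)^{i-j}\bigl(B_{\lambda_i}+\sigma_{i+1}C_{\lambda_0}\bigr),
\]
where $\sigma_i$ is the $i$-th elementary symmetric function of $q,q^2,\dots,q^n$.
\end{enumerate}
\end{theorem}

For products of half planes, which include the Hilbert modular case, the answer reads as follows.

\begin{theorem}\label{theorem1.3}
Let $\Gamma$ be an irreducible lattice in $PSL(2,\mathbb R)^n$, $n\geq1$. With $B_m$ as in (\ref{1.2}), the character of $\Dch(\mathbb H^n,\Gamma)$ is
\[
A(q)+\sum_{m_1,\dots,m_n\geq1}\dim M_{(2m_1,\dots,2m_n)}(\Gamma)\,B_{m_1}(q)\cdots B_{m_n}(q),
\]
where $A=B_0$ if $n=1$ and $\Gamma$ has a cusp, and $A=\bigl((B_0-B_1)/(1-q)\bigr)^n$ in all other cases. In particular, (\ref{1.2}) holds for a lattice in $PSL(2,\mathbb R)$ if and only if the lattice has a cusp.
\end{theorem}

Two quantities in Theorem \ref{theorem1.1} are not evaluated in general. We have no closed form for $C_\lambda$ at the reduction points outside Theorem \ref{theorem1.2}, although each coefficient is computable by finite dimensional linear algebra. And when $G$ is simple, $\dim D>1$ and $\Gamma$ has cusps, we only bound $e_\lambda(\Gamma)$ at the exceptional weights.

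The proof of Theorem \ref{theorem1.1} rests on a decomposition of the space of nearly holomorphic automorphic forms (Theorem \ref{theorem3.3}). For congruence subgroups of $SL(2)$ and $Sp(4)$ this decomposition is due to Pitale, Saha and Schmidt \cite{PSS1,PSS2}. For Hilbert--Siegel groups, Horinaga \cite{Ho} classified the indecomposable modules generated by such forms. Our argument applies to all $G$ at once.

Section 2 constructs the action of $G$ and expresses the invariants through automorphic forms. Section 3 treats nearly holomorphic forms. In Section 4 we prove Theorem \ref{theorem1.1} and determine which leading terms can be lifted (Theorem \ref{theorem4.1}). Theorems \ref{theorem1.2} and \ref{theorem1.3} are proved in Sections 5 and 6.

\section{The algebra of chiral differential operators on a Hermitian symmetric domain}

In this section we integrate the action of $\g$ on $\Dch(D)$, and identify $\Dch(D,\Gamma)_N$ with a space of homomorphisms from $X_N$.

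Let $\zeta$ be the central element of $\kk$ acting by $\pm1$ on $\p^\pm$. We call its eigenvalues {\it charges}. Let $\mathscr C$ be the category of finitely generated $(\g,K)$-modules on which $\p^-$ acts locally nilpotently. It is a sum of blocks of a parabolic category $\mathcal O$, and we use its standard properties \cite[Ch.~9]{Hu}. Objects have finite length, there are enough projectives, and projectives are filtered by modules $\Delta(\lambda)$. The tensor product of $\Delta(0)$ with a finite dimensional $G$-module is projective. With $\Ext$ computed in $\mathscr C$, we have
\begin{equation}\label{2.1}
\Hom(Y,\nabla(\lambda))=\Hom_K(Y/\p^+Y,V_\lambda),\qquad
\Ext^i(\Delta(\mu),\nabla(\lambda))=0\quad(i>0).
\end{equation}

For $\mathfrak a=\g$ or $\kk$, let $V(\mathfrak a)$ be the vacuum vertex algebra of $\widehat{\mathfrak a}$ at the critical level $-\frac12\kappa_{\mathfrak a}$, where $\kappa_{\mathfrak a}$ is the Killing form. Its center is $Z(\mathfrak a)=V(\mathfrak a)^{\mathfrak a[t]}=\operatorname{End}_{\widehat{\mathfrak a}}V(\mathfrak a)$. We recall two theorems.

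\begin{theorem}\cite{FF2,EF,FG}\label{theorem2.1}
$Z(\mathfrak a)$ is a graded polynomial algebra with Hilbert series
\[
\prod_{m\geq1}(1-q^m)^{-\operatorname{rank}\mathfrak a}\prod_{\alpha\in\Phi^+(\mathfrak a)}(1-q^{\hgt\alpha}).
\]
The module $V(\mathfrak a)$ is free over $Z(\mathfrak a)$, and $\mathbb L(\mathfrak a)=V(\mathfrak a)/Z(\mathfrak a)_{>0}V(\mathfrak a)$ is an irreducible $\widehat{\mathfrak a}$-module.
\end{theorem}

Here we have rewritten the usual Hilbert series, using that the number of positive roots of height $m$ is the number of exponents $\geq m$.

\begin{theorem}\cite{Wk,FF1}, \cite[\S6.3]{F}\label{theorem2.2}
There is a homomorphism of graded vertex algebras $V(\g)\to\mathcal B\otimes V(\kk)$ which sends $x_i\in\p^+$ to $-a^i_{-1}$, and $x\in\kk$ to $x^{\mathcal B}\otimes1+1\otimes x$. Here $x^{\mathcal B}$ is the linear combination of the $a^i_{-1}b^j_0$ whose zero mode is the natural action of $x$ on $\mathcal B$.
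\end{theorem}

We take this homomorphism factor by factor when $\g$ is not simple. The variables $a$ have charge $1$, the variables $b$ have charge $-1$, and $V(\kk)$ has charge $0$.

\begin{rk}\label{rk2.3}
The currents $x^{\mathcal B}$ have level $-\operatorname{tr}_{\p^+}(xy)=\frac12(\kappa_\kk-\kappa_\g)(x,y)$. Evaluating on the center of $\kk$, one sees that this form extends to an invariant form on $\g$ only if $\kk$ is abelian. Thus some second factor is needed in Theorem \ref{theorem2.2} unless $D\cong\mathbb H^n$. The factor $\mathbb L(\kk)$ in (\ref{1.1}) is itself the algebra of global chiral differential operators on the flag manifold of $K$ \cite{AM}.
\end{rk}

Put $E=\C[a^i_{-m},b^i_{-m}\mid m\geq1]\otimes\mathbb L(\kk)$. Each $E_N$ is a finite dimensional $K$-module, and
\[
W_N=\C[\p^+]\otimes E_N,\qquad \Dch(D)_N=\mathcal O(D)\otimes E_N .
\]
The vertex algebra products are bidifferential operators with constant coefficients, by the Taylor formula for the field of a function in \cite{MSV}. The zero modes in Theorem \ref{theorem2.2} give an action of $\g$ by derivations, which are differential operators with polynomial coefficients. An element $z\in\p^+$ acts by $-\partial_z$, and $\kk$ acts in the natural way.

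The dual module $X_N$ is spanned by the functionals $v\mapsto\langle e^*,\partial^Iv(0)\rangle$ with $e^*\in E_N^*$. So $X_N=S(\p^+)\otimes E_N^*$ as a module over $\kk\oplus\p^+$.

\begin{lemma}\label{lemma2.4}
The module $X_N$ lies in $\mathscr C$ and is filtered by modules $\Delta(\mu)$. We have $\Ext^i(X_N,\nabla(\lambda))=0$ for $i>0$, and
\[
\sum_N\dim\Hom(X_N,\nabla(\lambda))\,q^N=B_\lambda(q).
\]
\end{lemma}

\noindent{\it Proof:} Let $E^*_{\leq c}$ be the part of $E_N^*$ of charge at most $c$. The space $\p^-E^*_{\leq c}$ has charges at most $c-1$, so it lies in $S(\p^+)E^*_{\leq c-1}$. Hence the spaces $S(\p^+)E^*_{\leq c}$ are submodules, and their successive quotients are sums of modules $\Delta(\mu)$. By (\ref{2.1}), the Ext groups vanish and $\Hom(X_N,\nabla(\lambda))=\Hom_K(E_N^*,V_\lambda)$. By Theorem \ref{theorem2.1}, the graded character of $E$, and also of $E^*$, is
\[
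\prod_{\alpha\in\Phi_c^+}(1-q^{\hgt\alpha})^{-1}\sum_\nu p_\nu(q)e^\nu .
\]
Weyl's formula now shows that the multiplicity series of $V_\lambda$ is $B_\lambda$.\qed

\begin{prop}\label{prop2.5}
The action of $\g$ integrates to an action of $G$ on $\Dch(D)$ by vertex algebra automorphisms. The formula $\Phi_v(m)(g)=\langle m,g^{-1}v\rangle$ defines a $G$-equivariant isomorphism
\[
\Dch(D)_N\longrightarrow\Hom_{\g,K}(X_N,C^\infty(G)),\qquad v\longmapsto\Phi_v ,
\]
where $(\g,K)$ acts on $C^\infty(G)$ from the right and $G$ acts from the left.
\end{prop}

\noindent{\it Proof:} Let $Q\subset G_\C$ be the parabolic subgroup with Lie algebra $\kk\oplus\p^-$. It acts on $X_N$. For an open set $\Omega\subset\p^+$ and $v\in\mathcal O(\Omega)\otimes E_N$, put $(\tau_zv)(z')=v(z+z')$, and define holomorphic functions on $\exp(\Omega)Q$ by
\[
\Phi_v(m)(\exp(z)u)=\langle um,\tau_zv\rangle,\qquad z\in\Omega,\ u\in Q,\ m\in X_N .
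\]
For $x\in\g$ write $\Ad(u)x=x^++x'$ with $x^+\in\p^+$ and $x'\in\Lie Q$. To first order in $t$ we have $\exp(z)u\exp(tx)=\exp(z+tx^+)\exp(tx')u$. So the right derivative of $\Phi_v(m)$ along $x$ is
\[
\langle x'um,\tau_zv\rangle-\langle um,x^+\tau_zv\rangle=\langle uxm,\tau_zv\rangle ,
\]
and $\Phi_v$ is a $(\g,Q)$-homomorphism. Since $\tau_zx\tau_z^{-1}=\Ad(\exp(-z))x$ as differential operators, it follows that
\begin{equation}\label{2.2}
\Phi_{xv}(m)(g)=\frac d{dt}\Big|_{t=0}\Phi_v(m)(\exp(-tx)g).
\end{equation}
Every $(\g,Q)$-homomorphism $\Psi:X_N\to\mathcal O(\exp(\Omega)Q)$ equals $\Phi_v$ for a unique $v$, given by $\langle e^*,v(z)\rangle=\Psi(e^*)(\exp z)$. Indeed, $\Psi(m)$ and $\Phi_v(m)$ then agree on $\exp(\Omega)$ for $m\in E_N^*$, hence for $m\in S(\p^+)E_N^*$, and $Q$-equivariance gives equality everywhere.

Take $\Omega=D$, so that $\exp(D)Q=GQ$ and $G\cap Q=K$. Left translation defines an action of $G$ on $\Dch(D)_N$. It is smooth for the topology of locally uniform convergence, and by (\ref{2.2}) its derivative is the given action of $\g$. The products are continuous, $\g$ acts by derivations, and $G$ is connected. Hence $G$ acts by automorphisms.

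It remains to extend a $(\g,K)$-homomorphism $\Psi:X_N\to C^\infty(G)$ to $GQ$. The only possible extension is $\Psi(m)(gu)=\Psi(um)(g)$, and it is well defined because $G\cap Q=K$. For $x\in\g$, write $\Ad(u)x$ as the sum of an element of $\Lie G$ and an element of $\Lie Q$. As above, the right derivative of $\Psi(m)$ along the real vector field of $x$ is $\Psi(xm)$. This is complex linear in $x$, so $\Psi(m)$ is holomorphic, and the extension is a $(\g,Q)$-homomorphism.\qed

\medskip

We call a $\Gamma$-invariant element $v$ {\it holomorphic at the cusps} if all the functions $\Phi_v(m)$ have moderate growth. Each $\Phi_{v_{(j)}w}(m)$ is a finite sum of products $\Phi_v(m')\Phi_w(m'')$, so these elements form a vertex subalgebra $\Dch(D,\Gamma)$.

This is the condition of \cite{D1} when $D=\mathbb H$. To see this, note that $\Omega$ was arbitrary above, so left translation by a Cayley element carries the construction to $\mathbb H$. Move a cusp to $\infty$. On the upper triangular subgroup, the $\Phi_v(m)$ are combinations of derivatives of the components of $v$, with powers of $\operatorname{Im}\tau$ as coefficients. The components of $v$ are in turn such combinations of the $\Phi_v(m)$. They are periodic and holomorphic, so moderate growth means that they have no negative Fourier coefficients.

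Let $\mathcal N(\Gamma)$ be the sum of all submodules of $\mathcal A(\Gamma)$ lying in $\mathscr C$. This is the space of nearly holomorphic automorphic forms. The elements of $X_N$ are finite under $K$ and under the center of $U(\g)$, so Proposition \ref{prop2.5} gives
\begin{equation}\label{2.3}
\Dch(D,\Gamma)_N\cong\Hom_{\g,K}(X_N,\mathcal N(\Gamma)).
\end{equation}

\section{Nearly holomorphic modular forms}

In this section we decompose $\mathcal N(\Gamma)$. The main point is that a constant term which violates square integrability forces $\Delta(\lambda)$ to be irreducible. For Siegel modular forms, the relation between small weight and square integrability goes back to Weissauer \cite{We}.

Suppose first that $G$ is simple. Let $\gamma_1,\gamma_2,\dots$ be Harish-Chandra's strongly orthogonal roots, beginning with the simple root $\gamma_1\in\Phi_n^+$, and put $h_r=\gamma_1^\vee+\dots+\gamma_r^\vee$. We use the following facts (\cite{HC}, \cite[Ch.~III]{AMRT}). The $\gamma_i$ are long roots. Every root in $\Phi_n^+$ is $\gamma_1$ plus a sum of compact simple roots, and
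\begin{equation}\label{3.1}
\alpha(\gamma_i^\vee)\geq0\quad(\alpha\in\Phi_n^+),\qquad \alpha(h_r)\leq0\quad(\alpha\in\Phi_c^+).
\end{equation}
There are $\mathfrak{sl}_2$-triples $(e_\gamma,\gamma^\vee,e_{-\gamma})$, $\gamma=\gamma_i$, with $H_\gamma=e_\gamma+e_{-\gamma}\in\Lie G$. The nonnegative eigenspaces of $H_{\gamma_1}+\dots+H_{\gamma_r}$ form the Lie algebra of a maximal parabolic subgroup $P_r$. Every maximal parabolic subgroup is conjugate under $K$ to some $P_r$.

Let $\rho_P$ denote half the trace on the nilradical of a parabolic subgroup $P$. The Weyl group of the Levi factor of $P_r$ permutes $H_{\gamma_1},\dots,H_{\gamma_r}$ transitively, and their sum is conjugate to $h_r$. So by (\ref{3.1}),
\[
\rho_{P_r}(H_{\gamma_i})=\varrho_r:=\tfrac1r(\rho_n-\rho_c)(h_r)\qquad(i\leq r).
\]

\begin{lemma}\label{lemma3.1}
Let $G$ be simple. If $\lambda(\gamma_1^\vee)=\dots=\lambda(\gamma_r^\vee)\geq\varrho_r$ for some $r\geq1$, then $\Delta(\lambda)$ is irreducible.
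\end{lemma}

\noindent{\it Proof:} We use a Casimir estimate of the kind in \cite{Wa}. Let $\Phi_\lambda$ be the set of compact roots orthogonal to $\lambda$. It is generated by simple roots, since $\lambda$ is dominant for $\kk$. Let $\rho_\lambda$ be its half sum of positive roots, and put
\[
\xi=\lambda+\rho_c-\rho_n,\qquad \xi_0=\xi-\rho_\lambda .
\]
Then $\xi_0$ is orthogonal to $\Phi_\lambda$, and positive on the other compact simple roots.

For $i\leq r$, the difference $\gamma_i-\gamma_1$ is a sum of compact simple roots and is orthogonal to $\lambda$. So it lies in the span of $\Phi_\lambda$. By (\ref{3.1}) and the hypothesis,
\[
r\,\xi_0(\gamma_1^\vee)=\xi_0(h_r)\geq\xi(h_r)\geq0 .
\]
Hence $(\xi_0,\alpha)\geq0$ for every $\alpha\in\Phi_n^+$.

If $\Delta(\lambda)$ were reducible, it would contain a $K$-type $V_\mu$ killed by $\p^-$, where $\beta=\mu-\lambda$ is a nonempty sum of roots in $\Phi_n^+$. The Casimir operator would give $|\xi+\beta|^2=|\xi|^2$. But $(\beta,\rho_\lambda)=(\mu,\rho_\lambda)\geq0$, and therefore
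\[
|\xi+\beta|^2-|\xi|^2=|\beta|^2+2(\beta,\xi_0)+2(\beta,\rho_\lambda)>0 .
\]
This is a contradiction.\qed

\medskip

Now let $G=\prod_jG_j$ be arbitrary, and let $\Gamma$ be irreducible and not cocompact. Let $P$ be a maximal cuspidal parabolic subgroup, with unipotent radical $N_P$ and one dimensional split component $A_P$. Then $\Gamma\cap P$ is a lattice in the kernel $P^1$ of the modulus character of $P$.

If $G$ has real rank one, then $P$ is conjugate to $P_1$ (see \cite{GR} for reduction theory in this case). Otherwise $\Gamma$ is an arithmetic subgroup of a $\mathbb Q$-simple group \cite{Ma}, and $P$ is conjugate under $K$ to a product $\prod_jP_{r_j}$ of maximal parabolic subgroups of the $G_j$ \cite[\S3.7]{BB}.

The numbers $\varrho_{r_j}$ are equal. Indeed, the complexified nilradical of $P_r$ is conjugate to the sum $\g_1\oplus\g_2$ of eigenspaces of $h_r$, whose center is $\g_2$, and
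\[
2r\varrho_r=\dim\g_1+2\dim\g_2,\qquad r\,\kappa_\g(\gamma_1^\vee,\gamma_1^\vee)=2\dim\g_1+8\dim\g_2 .
\]
The pairs $(G_j,P\cap G_j)$ are Galois conjugate, so they share these dimensions and the Killing norm of the coroot of a long root. Denote the common value of the $\varrho_{r_j}$ by $\varrho_P$. Let $\Sigma_P$ be the union over all factors of the sets $\{\gamma_1,\dots,\gamma_{r_j}\}$.

\begin{lemma}\label{lemma3.2}
Let $\Psi:\Delta(\lambda)\to C^\infty((\Gamma\cap P)N_P\backslash G)$ be a nonzero homomorphism. Then $\lambda(\gamma^\vee)$ has the same value $k$ for all $\gamma\in\Sigma_P$. Every $\varphi$ in the image of $\Psi$ satisfies
\[
\varphi(\exp(H)g)=e^{(k/\varrho_P)\rho_P(H)}\varphi(g),\qquad H\in\Lie A_P .
\]
\end{lemma}

\noindent{\it Proof:} After conjugating $\Gamma$ we may assume $P=\prod_jP_{r_j}$. Let $e,h,f$ be the sums of $e_\gamma,\gamma^\vee,e_{-\gamma}$ over $\gamma\in\Sigma_P$, and put $u=\exp f$. A computation in $\mathfrak{sl}_2$ gives
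\begin{equation}\label{3.2}
H_\gamma=\Ad(u)(\gamma^\vee+e_\gamma).
\end{equation}
Grade $\g$ and $\kk$ by the eigenvalues of $h$. Since $h+e$ is conjugate to $h$ under $\exp(\C e)$, we get
\[
(\Lie P)_\C=\Ad(u)\g_{\geq0},\qquad(\Lie N_P)_\C=\Ad(u)\g_{>0}.
\]

Define $F:G\to V_\lambda^*$ by $\langle F(g),v\rangle=\Psi(v)(g)$, and write $R$ for the right derivative. For $x\in\kk$ we have $\Ad(u)x\in x+\p^-$, so
\begin{equation}\label{3.3}
R(\Ad(u)x)F=-xF .
\end{equation}
As $F$ is left invariant under $N_P$, its right derivatives along $\Lie N_P$ vanish on $P$. By (\ref{3.3}), $F(P)$ lies in the space $V'$ of vectors killed by $\kk_{>0}$. This space is an irreducible $\kk_0$-module. By (\ref{3.1}) it contains the lowest weight vector of $V_\lambda^*$, of weight $-\lambda$. The span of $F(P)$ is stable under $\kk_0$ by (\ref{3.3}), and it is nonzero because $G=PK$. So $F(P)$ spans $V'$.

By (\ref{3.2}) and (\ref{3.3}), for $p\in P$ and real $t_\gamma$,
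\begin{equation}\label{3.4}
F\Bigl(p\exp\sum t_\gamma H_\gamma\Bigr)=\exp\Bigl(-\sum t_\gamma\gamma^\vee\Bigr)F(p).
\end{equation}
For $\gamma,\gamma'\in\Sigma_P$, the element $H_\gamma-H_{\gamma'}$ lies in $\Lie P^1$. It generates a flow preserving the finite measure on $(\Gamma\cap P)\backslash P^1$. The component of $F$ on which $\gamma^\vee-\gamma'^\vee$ has eigenvalue $c\in\mathbb Z$ is multiplied by $e^{-ct}$ along this flow. If $c\neq0$, it vanishes on $P^1$ by Poincar\'e recurrence, and then on $P$ by (\ref{3.4}).

Hence all the $\gamma^\vee$ act in the same way on $V'$. Their sum $h$ is central in $\kk_0$, so each acts by the same scalar $-k$, and $k=\lambda(\gamma^\vee)$. The last assertion follows from (\ref{3.4}) and $G=PK$, because $A_P$ is central in $P/N_P$ and its Lie algebra lies in the span of the $H_\gamma$.\qed

\begin{theorem}\label{theorem3.3}
Let $\Gamma$ be irreducible or cocompact. Then $\mathcal N(\Gamma)$ is a direct sum of irreducible modules and of modules $\nabla(\lambda)$ with $\lambda$ exceptional. The latter do not occur if $\Gamma$ is cocompact or $G$ is not simple. If $\lambda$ is a reduction point and $L(\lambda)\subset\mathcal N(\Gamma)$, then $L(\lambda)$ is unitary.
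\end{theorem}

\noindent{\it Proof:} It suffices to treat the summand $\mathcal N$ with a given generalized infinitesimal character. Only finitely many $L(\lambda)$ have this character. The spaces $M_\mu(\Gamma)$ are finite dimensional, and projectives are filtered by modules $\Delta(\mu)$. Hence $\mathcal N$ has finite length.

\smallskip
{\it Step 1: the square integrable part and its quotient.} For a maximal cuspidal $P$, decompose the constant term $\varphi_P$ of $\varphi\in\mathcal N$ into generalized eigenfunctions of $A_P$, with exponents $s\rho_P$. Let $\varphi_P^+$ be the part with $\operatorname{Re}s\geq1$. The map $\varphi\mapsto\varphi_P^+$ is a homomorphism to $C^\infty((\Gamma\cap P)N_P\backslash G)$. Let $\mathcal N_0$ be the common kernel of these maps.

Langlands' criterion says that an automorphic form is square integrable if its exponents along all maximal cuspidal parabolic subgroups have $\operatorname{Re}s<1$. (See \cite[\S5]{La} or \cite[I.4.11]{MW}. The condition stated there for smaller parabolic subgroups is tested on the fundamental coweights, that is, on the groups $A_P$ with $P$ maximal.) So $\mathcal N_0\subset L^2(\Gamma\backslash G)$, and $\mathcal N_0$ is a direct sum of unitary irreducible modules. If $\Gamma$ is cocompact, then $\mathcal N=\mathcal N_0$ and we are done.

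Put $T=\mathcal N/\mathcal N_0$, and suppose $\Hom(\Delta(\mu),T)\neq0$. By Lemma \ref{lemma3.2} there is a $P$ with
\begin{equation}\label{3.5}
\mu(\gamma^\vee)=k\geq\varrho_P\qquad\text{for all }\gamma\in\Sigma_P .
\end{equation}
Lemma \ref{lemma3.1}, applied to each factor, shows that $\Delta(\mu)=\nabla(\mu)$ is irreducible.

Let $T'\subset T$ be the sum of the images of all maps $\Delta(\mu)\to T$. It is a direct sum of modules $\nabla(\mu)$. By (\ref{2.1}), every map $\Delta(\nu)\to T/T'$ lifts to $T$, and so is zero. Thus $T=T'$ is a direct sum of irreducible modules $\Delta(\mu)$ satisfying (\ref{3.5}). In particular, a submodule $L(\lambda)$ at a reduction point lies in $\mathcal N_0$, which proves the last assertion.

It remains to study the extension of $T$ by $\mathcal N_0$. By (\ref{2.1}) and duality,
\begin{equation}\label{3.6}
\Ext^1(\Delta(\mu),L(\lambda))\cong\Hom(\Delta(\mu),\nabla(\lambda)/L(\lambda))\cong\Hom(J(\lambda),\nabla(\mu)).
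\end{equation}

\smallskip
{\it Step 2: $G$ is simple.} Let $\Delta(\mu)\subset T$ and $L(\lambda)\subset\mathcal N_0$. When $L(\lambda)$ is unitary, $J(\lambda)$ is zero or a quotient of a single module $\Delta(\lambda')$ \cite{DES,EJ}. So if (\ref{3.6}) is nonzero, then $\lambda'=\mu$ and $J(\lambda)\cong\Delta(\mu)$. In this case $\lambda$ is exceptional, and (\ref{3.6}) is spanned by the class of $\nabla(\lambda)$.

We claim that $\mu$ also determines $\lambda$. By Enright and Shelton (\cite{ES1,ES2}, see also \cite[\S7.3]{BH}), every indecomposable block of $\mathscr C$ which is not semisimple is equivalent to a regular block for an irreducible Hermitian symmetric pair, by an equivalence preserving the modules $\Delta$. So we may assume that the block is regular.

Its weights form the Bruhat poset of a maximal parabolic subgroup. We order it so that the finite dimensional module is at the bottom. Whenever $\nu'$ covers $\nu$ there is a nonzero map $\Delta(\nu')\to\Delta(\nu)$ \cite[Prop.~3.7]{Le}. Since $\Delta(\mu)$ is irreducible, $\mu$ is the top element. Since $J(\lambda)\cong L(\mu)$, the weight $\lambda$ is covered by $\mu$. For a maximal parabolic subgroup the top element covers exactly one element, and the claim follows.

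The pairs $(\lambda,\mu)$ for which (\ref{3.6}) is nonzero are therefore disjoint. The class of $\mathcal N$ consists of one linear map for each pair, from the multiplicity space of $\Delta(\mu)$ in $T$ to that of $L(\lambda)$ in $\mathcal N_0$. Choosing bases in which these maps are diagonal gives the required decomposition.

\smallskip
{\it Step 3: $G$ is not simple.} Cusp forms decrease rapidly, so the Petersson pairing splits off the cuspidal part of $\mathcal N$, which is contained in $\mathcal N_0$. It suffices to show that (\ref{3.6}) vanishes when $\Delta(\mu)\subset T$ and $L(\lambda)\subset\mathcal N_0$ is not cuspidal.

Such an $L(\lambda)$ has a nonzero constant term along some maximal cuspidal parabolic subgroup. Write $\lambda=(\lambda_j)$ and $\mu=(\mu_j)$. By Lemma \ref{lemma3.2}, $\lambda_j(\gamma_1^\vee)$ is independent of $j$. There is an embedding
\[
\nabla(\lambda)/L(\lambda)\hookrightarrow\bigoplus_j\Bigl(\nabla(\lambda_j)/L(\lambda_j)\otimes\bigotimes_{i\neq j}\nabla(\lambda_i)\Bigr).
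\]
Suppose (\ref{3.6}) is nonzero. Then for some $j$ the module $\Delta(\lambda_j)$ is reducible, $\mu_j-\lambda_j$ is a sum of roots in $\Phi_n^+$, and $\mu_i=\lambda_i$ for $i\neq j$. There is at least one such $i$, so $\lambda_j(\gamma_1^\vee)=k$, with $k$ and $P$ as in (\ref{3.5}). For $l\leq r_j$, the dominance of $\lambda_j$ and (\ref{3.1}) give
\[
k=\lambda_j(\gamma_1^\vee)\leq\lambda_j(\gamma_l^\vee)\leq\mu_j(\gamma_l^\vee)=k .
\]
By Lemma \ref{lemma3.1}, $\Delta(\lambda_j)$ is irreducible, a contradiction.\qed

\section{Lifting of modular forms and the character formula}

In this section we combine (\ref{2.3}) with Theorem \ref{theorem3.3}. The lattice $\Gamma$ is irreducible or cocompact.

\medskip
\noindent{\it Proof of Theorem \ref{theorem1.1}:} Fix a decomposition as in Theorem \ref{theorem3.3}. The module $\Delta(\lambda)$ maps nontrivially only to the summands $L(\lambda)$ and $\nabla(\lambda)$. In each case the map is unique up to a scalar and has image $L(\lambda)$. So $\dim M_\lambda(\Gamma)$ is the number of these summands.

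Let $\lambda$ be a reduction point. A map from $\nabla(\lambda)$ which is nonzero on $L(\lambda)$ is injective, so the only summands that receive such a map are the copies of $\nabla(\lambda)$. Hence $M_\lambda^\nabla(\Gamma)$ consists of the maps into the sum of these copies, and their number is $e_\lambda(\Gamma)$.

By (\ref{2.3}), each summand $L(\lambda)$ contributes $C_\lambda$ to the character. By Lemma \ref{lemma2.4}, each summand $\nabla(\lambda)$ contributes $B_\lambda$. This proves the formula, and the vanishing of $e_\lambda(\Gamma)$ follows from Theorem \ref{theorem3.3}.

Finally, the cusp forms are a semisimple direct summand of $\mathcal N(\Gamma)$. At a reduction point, every map from $\nabla(\lambda)$ to a semisimple module kills $L(\lambda)$. So $M^\nabla_\lambda(\Gamma)$ contains no nonzero cusp form, which gives the bound.\qed

\medskip

We now turn to the lifting theorem, which corresponds to \cite[Theorem 2.5]{D1}. As in Proposition \ref{prop2.5}, regard $f\in M_\lambda(\Gamma)$ as a holomorphic function $D\to V_\lambda^*$. Let $\theta\in\Hom_K(E_N^*,V_\lambda)$, with transpose $\theta^t:V_\lambda^*\to E_N$. A {\it lifting} of $\theta^tf$ is an element
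\[
\theta^tf+l.o.t\in\Dch(D,\Gamma)_N ,
\]
where $l.o.t$ takes values in the part of $E_N$ of charge less than $-\lambda(\zeta)$. Let $\hat\theta:X_N\to\nabla(\lambda)$ be the homomorphism attached to $\theta$ by (\ref{2.1}).

\begin{theorem}\label{theorem4.1}
The leading term $\theta^tf$ has a lifting if and only if $f\in M_\lambda^\nabla(\Gamma)$ or $\hat\theta(X_N)\subset L(\lambda)$. In particular, it always has a lifting when $\lambda$ is not a reduction point.
\end{theorem}

\noindent{\it Proof:} Put $c=\lambda(\zeta)$. By the filtration in Lemma \ref{lemma2.4}, an invariant $v$ is a lifting exactly when $\Phi_v|_{E_N^*}$ is zero in charges less than $c$ and equals $f\circ\theta$ in charge $c$. Similarly, $\hat\theta|_{E_N^*}$ is zero in charges less than $c$ and equals $\theta$ in charge $c$.

We saw above that $f$ factors through $L(\lambda)$. So under either condition the composite $f\circ\hat\theta$ is defined, and it gives a lifting by (\ref{2.3}).

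Conversely, let $v$ be a lifting and suppose $f\notin M_\lambda^\nabla(\Gamma)$. Then there is a projection $\pi:\mathcal N(\Gamma)\to L(\lambda)$ for which $\pi\circ f$ is the canonical quotient map. The map $\pi\circ\Phi_v$ corresponds to $\theta$ under (\ref{2.1}). So it equals $\hat\theta$, whose image therefore lies in $L(\lambda)$.\qed

\begin{rk}
Apart from the value of $B_\lambda$, the proofs of Theorems \ref{theorem1.1} and \ref{theorem4.1} use only the description of $\Dch(D)$ given before Lemma \ref{lemma2.4}. The chiral de Rham complex of $D$, with the action of vector fields from \cite{MSV}, has the same description. There $\mathbb L(\kk)$ is replaced by the $bc$-system of $\p^+$. So both theorems hold for it as well, with $X_N$ its own dual module, $C_\lambda$ as in (\ref{1.3}), and $B_\lambda$ the multiplicity series of $V_\lambda$ in its own $E^*$. Theorem \ref{theorem1.2}(2) and (3) are specific to (\ref{1.1}).
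\end{rk}

\section{Lifting at the reduction points}

In this section we construct a projective resolution of $X=\oplus_NX_N$ and prove Theorem \ref{theorem1.2}.

Graded duals are taken with respect to conformal weight and charge. On the dual of an affine module, $x_m=x\otimes t^m$ acts as minus the transpose of $x_{-m}$. This preserves the level. Let
\[
\widetilde W=\mathcal B\otimes V(\kk)^*,\qquad\widetilde X=\widetilde W^*=\mathcal B^*\otimes V(\kk).
\]
Both are $\widehat\g$-modules by Theorem \ref{theorem2.2}. The algebra $Z(\kk)$ acts freely on $\widetilde X$ and commutes with $\widehat\g$. Since $\mathbb L(\kk)$ is irreducible with trivial lowest component, $\mathbb L(\kk)^*\cong\mathbb L(\kk)$. Hence
\begin{equation}\label{5.1}
\widetilde X/Z(\kk)_{>0}\widetilde X\cong X .
\end{equation}
The next statement is a parabolic version of Frenkel's comparison between Wakimoto modules and Verma modules \cite[\S6.3]{F}, and the proof follows his idea of comparing weights.

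\begin{prop}\label{prop5.1}
$\widetilde X$ is isomorphic to the $\widehat\g$-module $U(t^{-1}\g[t^{-1}])\otimes\Delta(0)$ induced from $\Delta(0)$. In particular, each $\widetilde X_N$ is projective in $\mathscr C$.
\end{prop}

\noindent{\it Proof:} We have $\widetilde X_0=\Delta(0)$, so the induced module maps to $\widetilde X$. The two modules have the same character. It suffices to prove surjectivity, or dually, that $t\g[t]$ kills no nonzero vector of $\widetilde W_N$ for $N>0$.

The vectors killed by $t\g[t]$ form a $\g$-module, on which $\p^+$ is locally nilpotent and $\kk$ is locally finite. If this module is nonzero, it contains a highest weight vector $v$ relative to $\Phi^+$, of some weight $\nu$. All $a^i_m$ with $m\geq0$ kill $v$, so $v$ involves no variable $b$.

Regard $v$ as a linear map $V(\kk)\to\mathcal B$. Invariance under $t\kk[t]$ says that
\[
v(x_{-m}u)=x^{\mathcal B}_m\,v(u),\qquad x\in\kk,\ m>0 .
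\]
As the vacuum generates $V(\kk)$, we have $v(1)\neq0$. This is a polynomial in the variables $a$ of conformal weight $N>0$. So $\nu$ is a nonempty sum of roots in $\Phi_n^+$, and the Casimir operator acts on $v$ by $(\nu,\nu+2\rho)>0$.

On the other hand, the Casimir operator acts on $v$ as the weight zero mode of the quadratic Sugawara vector in $Z(\g)$. The image of that vector in $\mathcal B\otimes V(\kk)$ is killed by $\g[t]$. So it involves no $b$, it involves no $a$ because its charge is zero, and it lies in $1\otimes Z(\kk)$. Its weight zero mode on $V(\kk)^*$ commutes with $\widehat\kk$ and kills the lowest component. The transpose is an endomorphism of $V(\kk)$ which kills the vacuum, so it is zero. This is a contradiction.

Finally, $\widetilde X_N$ is the tensor product of $\Delta(0)$ with a finite dimensional $G$-module, hence projective.\qed

\begin{prop}\label{prop5.2}
Let $Y$ be an irreducible finite dimensional $G$-module. Let $\sigma_j$ be the $j$-th elementary symmetric function of the $q^{\hgt\alpha}$, $\alpha\in\Phi_n^+$. Then
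\[
\sum_N\dim\Ext^j(X_N,Y)\,q^N=\sigma_j\sum_N\dim\Hom_\g(\mathbb L(\g)_N,Y)\,q^N .
\]
\end{prop}

\noindent{\it Proof:} A vector in a finite dimensional $\g$-module which is killed by $\kk\oplus\p^-$ is invariant. So $\Hom(Y'\otimes\Delta(0),Y)=\Hom(Y',Y)$ for finite dimensional $Y'$. By Proposition \ref{prop5.1}, the largest quotient of $\widetilde X$ on which $\g$ acts locally finitely is $V(\g)$. The action of $Z(\kk)$ descends to this quotient, and gives a homomorphism of graded algebras
\[
\phi:Z(\kk)\longrightarrow\operatorname{End}_{\widehat\g}V(\g)=Z(\g).
\]

We claim that $\phi$ is surjective. Let $\delta\in\mathcal B^*$ be the constant term functional, so that $\delta\otimes1$ generates $\widetilde X$. For $s\in Z(\g)$, the vector $s_{(-1)}(\delta\otimes1)$ is killed by $t\g[t]$ and by $\kk$. Being killed by $t\p^+[t]$, it vanishes on all monomials of $\widetilde W$ containing a variable $a$. Having charge zero, it also vanishes on the remaining monomials containing a variable $b$. So it equals $\delta\otimes u$ for some $u\in V(\kk)$. Since $\kk[t]$ kills $\delta$, we have $u\in Z(\kk)$. Projecting to $V(\g)$ gives $\phi(u)=s$.

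Thus $\phi$ is a surjection of graded polynomial algebras. We can choose homogeneous free generators $y_1,y_2,\dots$ and $z_1,z_2,\dots$ of $Z(\kk)$ such that the $\phi(y_i)$ freely generate $Z(\g)$ and $\phi(z_i)=0$. By the Hilbert series in Theorem \ref{theorem2.1}, the degrees of the $z_i$ are the numbers $\hgt\alpha$ with $\alpha\in\Phi_n^+$.

By (\ref{5.1}) and Proposition \ref{prop5.1}, the Koszul complex $\widetilde X\otimes\bigwedge(y,z)$ is a projective resolution of $X$, finite in each conformal weight. Applying $\Hom_\g(-,Y)$ to it gives the same complex as applying this functor to $V(\g)\otimes\bigwedge(y,z)$. Now $V(\g)$ is free over $\C[y]$, and the $z_i$ act on it by zero. So the latter complex has homology $\mathbb L(\g)\otimes\bigwedge(z)$. The result follows, since $\Hom_\g(-,Y)$ is exact on finite dimensional modules.\qed

\medskip
\noindent{\it Proof of Theorem \ref{theorem1.2}:} Both $X$ and $L(\lambda)$ are tensor products over the simple factors, which gives multiplicativity. Part (1) follows from Lemma \ref{lemma2.4}. By Theorem \ref{theorem2.1}, the character of $\mathbb L(\g)$ is
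\[
\prod_{\alpha\in\Phi^+}(1-q^{\hgt\alpha})^{-1}\sum_\nu p_\nu(q)e^\nu .
\]
So part (2) follows from Proposition \ref{prop5.2} with $j=0$ and Weyl's formula.

In part (3), the pair $(\g,[\kk,\kk])$ has type $(A_n,A_{n-1})$, or $(B_m,B_{m-1})$ with $n=2m-1$. The roots in $\Phi_n^+$ have heights $1,\dots,n$. For these pairs, the integral blocks with singular infinitesimal character are semisimple (\cite{ES1}, \cite[\S7]{BH}), so they contain no reduction point.

The poset of a regular block is a chain $\lambda_0,\dots,\lambda_n$. Its intervals have palindromic Poincar\'e polynomials. By \cite[\S\S3--4]{BH}, each $L(\lambda_j)$ is therefore resolved by the truncated BGG complex $0\to\Delta(\lambda_n)\to\cdots\to\Delta(\lambda_j)$. Hence $J(\lambda_j)\cong L(\lambda_{j+1})$, and dually there are exact sequences
\[
0\longrightarrow L(\lambda_j)\longrightarrow\nabla(\lambda_j)\longrightarrow L(\lambda_{j+1})\longrightarrow0,
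\]
with $L(\lambda_{n+1})=0$. By Lemma \ref{lemma2.4} and dimension shifting,
\[
\Ext^1(X_N,L(\lambda_j))\cong\Ext^{j+1}(X_N,L(\lambda_0)).
\]
The long exact sequence for $\Hom(X_N,-)$ and Proposition \ref{prop5.2} now give
\[
C_{\lambda_j}+C_{\lambda_{j+1}}=B_{\lambda_j}+\sigma_{j+1}C_{\lambda_0},\qquad C_{\lambda_{n+1}}=0 .
\]
The formula follows by descending induction on $j$.\qed

\section{Formulas for Fuchsian and Hilbert modular groups}

In this section we specialize to $D=\mathbb H^n$.

For $PSL(2,\mathbb R)$, write $m$ for the weight $m\alpha$, where $\alpha$ is the positive root. The corresponding modular forms have classical weight $2m$. For $m\geq0$ the series $B_m=p_{m\alpha}$ counts pairs of partitions whose numbers of parts differ by $m$, so it is the series in (\ref{1.2}). The reduction points are the $m\leq0$, and among them only $L(0)$ is unitary. By Theorem \ref{theorem1.2}, $C_m=B_m$ for $m\geq1$, while
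\begin{equation}\label{6.1}
C_0=\frac{B_0-B_1}{1-q}=1+q^4+q^5+3q^6+\cdots,\qquad B_0=1+q^2+2q^3+4q^4+\cdots .
\end{equation}

\begin{lemma}\label{lemma6.1}
If a lattice $\Gamma\subset PSL(2,\mathbb R)$ has a cusp, then $e_0(\Gamma)=1$.
\end{lemma}

\noindent{\it Proof:} We use the classical construction of a quasi-modular form of weight $2$. Take a nonzero modular form $F$ of some even weight $k>0$. On the compactified curve there is a differential with the following poles, all at most simple, and no others. At the image of each zero $\tau$ of $F$ its residue is $\operatorname{ord}_\tau F/|\Gamma_\tau|$. At one cusp its residue is chosen to make the sum of all residues zero. Let $g(\tau)d\tau$ be its pullback. Then $F'/F-g$ is holomorphic on $\mathbb H$, and
\[
\frac1k\Bigl(\frac{F'}F-g\Bigr)+\frac1{\tau-\bar\tau}
\]
transforms with weight $2$ and is bounded at every cusp.

The corresponding automorphic form is sent by $\p^-$ to a nonzero constant. So it lies in $\mathcal N(\Gamma)$, and $\mathcal N(\Gamma)$ is not semisimple. By Theorem \ref{theorem3.3}, $\mathcal N(\Gamma)$ has a summand $\nabla(m)$ with $m\leq0$ and $L(m)$ unitary. Hence $m=0$. Since $M_0(\Gamma)=\C$, we get $e_0(\Gamma)=1$.\qed

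\medskip
\noindent{\it Proof of Theorem \ref{theorem1.3}:} Let $f\neq0$ be a modular form of weight $(2m_1,\dots,2m_n)$ with some $m_j\leq0$. By Theorem \ref{theorem3.3}, $f$ generates a unitary irreducible module. So $m_j=0$, and $f$ is invariant under the normal subgroup $G_j$. Since $\Gamma G_j$ is dense in $G$, the form $f$ is constant.

Thus the first sum in Theorem \ref{theorem1.1} is $C_0^n$ plus the sum over $m_1,\dots,m_n\geq1$ in the statement. The second sum vanishes unless $n=1$ and $\Gamma$ has a cusp. In that case it equals $B_0-C_0$ by Lemma \ref{lemma6.1}. The last assertion follows from (\ref{6.1}).\qed

\medskip

For example, $C_0$ has no term $q^2$. By Theorem \ref{theorem4.1}, the element $a_{-1}b_{-1}$, whose lifting is the Virasoro element in \cite{D1}, has a lifting for a lattice in $PSL(2,\mathbb R)$ exactly when the lattice has a cusp.

\end{document}
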